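# Random discrepancy at scale √(M/log(n/M)): tight barriers for stable algorithms and for online algorithms with revisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $M\times n$ matrix with i.i.d. entries. Gamarnik, Kızıldağ, Perkins and Xu proved barriers for online and stable algorithms that seek $\sigma\in\{\pm1\}^n$ with $\|G\sigma\|_\infty$ small. Their stable barrier covers constant discrepancy, Gaussian entries and $n=\Theta(M\log M)$. We prove a stable barrier at discrepancy $c\sqrt{M/\log(n/M)}$, for every entry law and throughout $C\log n\le M\le n/C$. We extend their online barrier to algorithms that may revise earlier signs, and we give algorithms matching both barriers. We also reach this discrepancy deterministically, in linear time, for every law of finite variance.

## 1. Introduction

The entries of $G\in\mathbb R^{M\times n}$ are i.i.d. with a fixed law $\mu$ that is not a point mass. The columns are $g_1,\dots,g_n$. A *$K$-solution* is a vector $\sigma\in\{\pm1\}^n$ with $\|G\sigma\|_\infty\le K$. The symmetric binary perceptron (SBP) is the case $\mu=N(0,1)$, $M=\lfloor\alpha n\rfloor$, $K=\kappa\sqrt n$. Put
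$$L=\log(n/M),\qquad s=M/L .$$

Limits are taken as $M\to\infty$ with $n=n(M)$. Positive constants $c,C$ depend only on $\mu$. **Throughout, $M$ is large and $n\ge C_0M$ for a large constant $C_0=C_0(\mu)$.** We write $|\cdot|$ for the Euclidean norm, $d_H$ for Hamming distance, and $\Pi_R$ for projection onto $Q_R=[-R,R]^M$. Algorithms may use a seed independent of $G$. Running times count real arithmetic operations and comparisons, with scalar parameters precomputed.

### 1.1 Previous results

**Online algorithms.** Bansal and Spencer [BS] achieve discrepancy $O(\sqrt M)$ for Rademacher entries. Gamarnik, Kızıldağ, Perkins and Xu [GKPX23] show that this order is optimal, and that online algorithms fail for the SBP when $\alpha\ge4\kappa^2$ and $\kappa$ is small. For $n\asymp M$, Fiedler, Jackson, Lacker and Niles-Weed [FJLN] found the exact Gaussian constant, and Jo and Lee [JL] proved it universal. Wengiel [W] obtained the order $\sqrt M$ for all $n\ge M$ and sub-exponential entries. These results concern irrevocable signs.

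**Stable algorithms.** At fixed $\alpha$, stable algorithms fail for the SBP when $\alpha\ge C\kappa^2\log(1/\kappa)$ [GKPX22]. Huang and Sellke [HS] showed that low-degree algorithms then succeed with probability $o(1)$. Huang, Sellke and Sun [HSS] characterize Lipschitz algorithms at fixed $\alpha$, for Gaussian entries, by a stochastic control problem. The case $M=1$ is treated in [MS], and hardness under lattice assumptions in [VV].

For $n/M\to\infty$, [GKPX23] proves a multi-overlap gap property ($m$-OGP) and a stable barrier for constant $K$, Gaussian entries and $n=\Theta(M\log M)$. It leaves two problems open: Rademacher and Bernoulli entries (its Conjecture 1.5), and the range $\log n\ll M\ll n/\log n$.

**Efficient algorithms.** Turner, Meka and Rigollet [TMR] go far below $\sqrt M$ when $M=O(\sqrt{\log n})$. For $n$ polynomial in $M$, the best explicit order with a published proof is, to our knowledge, $\sqrt M$. There are two relevant announcements.

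- Wengiel [W] announces a randomized polynomial-time algorithm with discrepancy $O_\beta(\sqrt s)$, for Gaussian entries and $n=\lceil M^\beta\rceil$.
- Huang and Sellke announce small-margin asymptotics for the SBP; see [HSS] and [W].

To our knowledge neither proof has appeared. We claim no priority for the order $\sqrt s$ in those two Gaussian settings. An analogous logarithmic gain for matrix discrepancy is in [KL].

### 1.2 New results

**Theorem 1 (linear time).** Suppose $\mu$ has finite variance. A deterministic algorithm, using two passes over the columns and $O(Mn)$ operations, finds a $C(1+\sqrt s)$-solution with probability $1-o(1)$.

An *online algorithm with $r$ revisions* signs each column on arrival, and may change at most $r$ earlier signs at each arrival. The case $r=0$ is the model of [GKPX23].

**Theorem 2 (online algorithms with revisions).**

(a) For every $\mu$, $r\ge0$ and $K\ge1$, such an algorithm finds a $K$-solution with probability at most
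$$\Big(CK\sqrt{(1+rL)/M}\Big)^M .$$

(b) Suppose $\mu$ is sub-Gaussian and $n\le\exp(M/\log^2M)$. A deterministic online algorithm with one revision finds a $C\sqrt s$-solution with probability $1-o(1)$, using $O(Mn)$ operations.

In the setting of (b), the optimal order is therefore $\sqrt{M/\log(n/M)}$ for every fixed $r\ge1$.

Let $G^{(b)}$ be obtained from $G$ by $b$ independent steps, each of which resamples a uniformly random column. Call an algorithm $A$ *stable* if, with the same seed in both runs,
$$d_H\big(A(G),A(G^{(1)})\big)/s\to0\quad\text{in probability}.$$
At fixed $\alpha$, this says only that resampling one column changes $o(n)$ signs.

A *degree-$D$ algorithm* is a map $f:\mathbb R^{M\times n}\to\mathbb R^n$ with $\mathbb E|f|^2=O(n)$ that is a sum of square-integrable functions of at most $D$ columns each. It succeeds if $\operatorname{sign}f(G)$ is a $K$-solution and $|f_i(G)|\ge1$ for all but $s/8$ indices. In general, "success" may be any event, determined by the input and seed, on which the output is a $K$-solution.

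**Theorem 3 (overlap gap and stable barrier).** Let $\mu$ be arbitrary and $1\le K\le c\sqrt s$.

(a) With probability at least $1-e^{-M}$, no two $K$-solutions have Hamming distance in $[CK^2,s]$. Here $CK^2\le s/4$.

(b) If $A$ succeeds with probability $p$, then for every integer $1\le b\le s$,
$$p^2\le e^{-bL/5}+\mathbb P\Big(A\text{ succeeds on }G\text{ and }G^{(b)},\ d_H\big(A(G),A(G^{(b)})\big)>s/2\Big).$$

(c) Stable algorithms, and algorithms of degree $o(s)$, succeed with probability $o(1)$.

(d) Suppose $K$ and $C_1$ are fixed and $n\le C_1M\log M$. For some $\delta>0$, with probability $1-e^{-\Omega(n)}$, no two $K$-solutions have distance in $[\delta n/2,\delta n]$.

**Theorem 4 (the stable barrier is tight).** Let $\mu=N(0,1)$ and $\log n\le(\log M)^{O(1)}$. A stable algorithm using $O(Mn)$ operations finds a $C\sqrt s$-solution with probability $1-o(1)$.

These theorems have three consequences.

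1. Theorem 3(d) proves Conjecture 1.5 of [GKPX23], as stated there for a single matrix, already with $m=2$.
2. For constant $K$, the barrier holds as soon as $M\ge CK^2\log n$, which covers the whole open range. When $M=O(\log n)$, Theorem 1 gives constant discrepancy in linear time.
3. For the SBP with small $\kappa$, the threshold for stable algorithms is $\alpha=\Theta(\kappa^2\log(1/\kappa))$, and so is the threshold for online algorithms with one revision. Indeed, $K\asymp\sqrt s$ means $\kappa^2\asymp\alpha/\log(1/\alpha)$. (For $\alpha>1/C_0$ and small $\kappa$, a first moment bound shows that solutions do not exist.)

We do not determine sharp constants, and Theorem 4 is proved only for Gaussian entries.

**Sources of ideas.** Lemma 5 is a small-ball version of the restricted isometry argument from compressed sensing. Positive correlation along a resampling path, and conditional first moments, are used in [HS, MS]. Section 3 combines a barrier potential, as in [BS], with confining a walk by discarding steps, as in [SV]. The multistage schedules follow Kim and Roche [KR].

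## 2. Lower bounds

For $0<x\le n$, at most $(en/x)^x$ subsets of $[n]$ have size at most $x$. In particular,
$$\#\{H\subseteq[n]:|H|\le s\}\le e^{s(1+L+\log L)}\le e^{2M}.\tag{1}$$

Write $\mathcal Q(X,\lambda)=\sup_x\mathbb P(x\le X\le x+\lambda)$. The Kolmogorov–Rogozin inequality [R] states that, for independent $X_i$ and $0<\lambda_0\le\lambda$,
$$\mathcal Q\Big(\sum_i X_i,\lambda\Big)\le C_{\rm abs}\frac{\lambda}{\lambda_0}\Big(\sum_i\big(1-\mathcal Q(X_i,\lambda_0)\big)\Big)^{-1/2}.$$
Let $\xi_i$ be i.i.d. with law $\mu$, and choose $\lambda_0\le1$ with $\mathcal Q(\xi_1,\lambda_0)<1$. We obtain $B=B(\mu)\ge1$ such that
$$\mathcal Q\Big(\sum_{i=1}^kc_i\xi_i,\,4K\Big)\le \frac{BK}{\sqrt k}\qquad\text{whenever }K\ge1\text{ and all }|c_i|\ge1.\tag{2}$$

**Proof of Theorem 2(a).** Let $k=\lfloor M/(1+rL)\rfloor$. The claim is trivial if $k=0$. Otherwise $k\ge M/(2(1+rL))$.

Condition on the seed and the first $n-k$ columns. This determines the signs at time $n-k$, and at most $rk\le s$ of them change afterwards. By (1), the output lies in a set of at most $e^{2M}2^k\le e^{3M}$ vectors, fixed by the conditioning. By (2) and independence of the rows, each of these is a $K$-solution with conditional probability at most $(BK/\sqrt k)^M$. A union bound finishes the proof. ∎

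For the rest of this section let $k=\lceil(e^4BK)^2\rceil$. Choose $c$ so small that $K\le c\sqrt s$ implies $k\le 2e^8B^2K^2\le s/4$.

**Lemma 5.** Let $G'$ be obtained from $G$ by resampling a fixed set $S$ of at most $s$ columns. With probability at least $1-e^{-M}$, there are no $K$-solutions $\sigma$ of $G$ and $\sigma'$ of $G'$ whose disagreement set $H$ satisfies $|H|\le s$ and $|H\cup S|\ge k$.

*Proof.* For such a pair, the vector
$$G\sigma-G'\sigma'=\sum_{i\in H\setminus S}2\sigma_ig_i+\sum_{i\in S}(\sigma_ig_i-\sigma'_ig'_i)$$
lies in $Q_{2K}$. Its coefficients depend only on $H$ and on the restriction of $\sigma$ to $H\cup S$. So there are at most $e^{2M}4^s\le e^{3M}$ coefficient patterns. Each involves at least $k$ independent columns. By (2), each gives a vector in $Q_{2K}$ with probability at most $e^{-4M}$. ∎

**Proof of Theorem 3.** Part (a) is Lemma 5 with $S=\varnothing$.

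*(b)* By Jensen's inequality it suffices to treat a fixed seed. The one-step resampling operator $P$ is an average of conditional expectations, so it is self-adjoint and positive semidefinite. It also fixes constants. Hence $A$ succeeds on both $G$ and $G^{(b)}$ with probability at least $p^2$.

Call a pair of matrices *good* if $A$ succeeds on both and the two outputs are within distance $s/2$. Let $\lambda$ be the probability that $(G,G^{(b)})$ is good. It remains to show that $\lambda\le e^{-bL/5}$.

Let $G_0,G_1,\dots$ be the stationary chain with kernel $P^b$. Let $\lambda_t$ be the probability that its first $t$ consecutive pairs are all good. Conditioning on the midpoint and using reversibility and Jensen's inequality gives $\lambda_{2t}\ge\lambda_t^2$. Choose a power of two $t$ with $s/2<bt\le s$. Then $\lambda_t\ge\lambda^t$.

Let $S_j$ be the set of columns resampled between $G_0$ and $G_j$, so $|S_j|\le s$. Condition on the resampled indices. With probability at least $1-te^{-M}$, the conclusion of Lemma 5 holds for all pairs $(G_0,G_j)$ with $1\le j\le t$.

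Suppose that it does, and that all $t$ consecutive pairs are good. The distances $d_H(A(G_0),A(G_j))$ start at $0$, increase by at most $s/2$ per step, and avoid $[k,s]$. They therefore stay below $k$. Lemma 5 at $j=t$ then forces $|S_t|<k\le s/4$.

This requires more than $s/4$ of the $bt$ index draws to repeat an earlier index. Each draw repeats with conditional probability at most $s/n$. Thus
$$\mathbb P(|S_t|<s/4)\le2^s(s/n)^{s/4}=(16e^{-L}/L)^{s/4}\le e^{-M/4}.$$
It follows that $\lambda^t\le te^{-M}+e^{-M/4}\le e^{-M/5}$. Since $M/t\ge bL$, this proves (b).

*(c)* Fix an integer $b_0$ and take $b=\min(b_0,\lfloor s\rfloor)$. Then $bL\ge b_0$ for large $M$. For a stable algorithm, the last term in (b) is $o(1)$ by the triangle inequality.

For a degree-$D$ algorithm, take the orthogonal Efron–Stein decomposition $f=\sum_{|S|\le D}f_S$. Since $Pf_S=(1-|S|/n)f_S$,
$$\mathbb E|f(G)-f(G^{(b)})|^2\le\frac{2bD}{n}\,\mathbb E|f|^2=O(bD).$$
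On the event in (b), at least $s/4$ coordinates of $f$ change by at least $2$. By Markov's inequality, that event has probability $O(bD/s)=o(1)$.

In both cases $\limsup p^2\le e^{-b_0/5}$, and $b_0$ is arbitrary.

*(d)* Choose $\delta<1/4$ with $C_1\delta\log(2e/\delta)\le1/6$. At most $(2e/\delta)^{\delta n}\le M^{M/6}$ vectors in $\{0,\pm2\}^n$ have support size in $[\delta n/2,\delta n]$. By (2), $G$ maps each into $Q_{2K}$ with probability at most $(BK\sqrt{2/(\delta n)})^M\le M^{-M/3}$. The union bound is $M^{-M/6}\le e^{-n/(6C_1)}$. ∎

**Remark.** In [GKPX23], stability is defined using a Gaussian perturbation $G'=\rho G+\sqrt{1-\rho^2}\,W$. Conditioning on $G$ and the seed, and taking a union bound over a Hamming ball, gives
$$p\le\mathbb P\big(d_H(A(G),A(G'))>x\big)+(en/x)^x\Big(K\big/\sqrt{(1-\rho^2)n}\Big)^M .$$
In the regime of that paper, the last term vanishes for $x=\delta n$ with $\delta$ small. At every aspect ratio, it is at most $e^{-M}$ when $x=(1-\rho^2)n=s$ and $K\le e^{-3}\sqrt s$.

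## 3. Keeping a walk in a small cube

The algorithm starts from a fixed signing and reverses a small fraction of its signs. We split the rows into order $L$ blocks and accept a reversal only when it suits every block. Enough reversals are accepted, and each block behaves like a problem in dimension $M/L$.

Rescale $\mu$ to have variance $1/8$, and start from the signs $(+,-,+,-,\dots)$. Reversing the $j$th pair of signs adds
$$v_j=2(g_{2j}-g_{2j-1})$$
to the signed sum. The entries of the $v_j$ are i.i.d. copies of a symmetric variable $\xi$ of variance one.

Let $v$ be a vector of such entries, in any dimension. Khintchine's and Jensen's inequalities give $\mathbb E|\langle w,v\rangle|\ge|w|\,\mathbb E|\xi|/\sqrt2$. The Paley–Zygmund inequality and symmetry then give
$$\mathbb P(\langle w,v\rangle\le-a|w|)\ge a\quad\text{for all }w,\qquad\text{where } a=(\mathbb E|\xi|)^2/16.\tag{3}$$

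Set
$$\varepsilon=\frac{a^2}{400},\qquad \ell=\min\Big\{M,\Big\lfloor\frac{L}{4\log(2/a)}\Big\rfloor\Big\},\qquad d=\lceil M/\ell\rceil,\qquad R=\frac{\sqrt{32d}}{\varepsilon}.$$
Then $\sqrt s\le R\le C(1+\sqrt s)$ and $R\le\sqrt n$. Partition the rows into $\ell$ blocks of size at most $d$. For a vector $z$ indexed by one block, define
$$\Phi(z)=\sum_i\big[(R-z_i)^{-2}+(R+z_i)^{-2}\big]$$
if $\|z\|_\infty<R$, and $\Phi(z)=\infty$ otherwise.

**Lemma 6.** On one block, if $\Phi(z)\le\varepsilon^2$ and $|u|\le a/2$, then
$$\mathbb P\big(\Phi(z+u+v)\le\varepsilon^2\big)\ge a/2.$$

*Proof.* Put $q_i=(R-|z_i|)^{-1}$ and $\delta=u+v$. Then $\Phi(z)/2\le\sum q_i^2\le\varepsilon^2$ and $\mathbb E\delta_i^2\le2$.

The event $E=\{q_i|\delta_i|\le1/4\text{ for all }i\}$ fails with probability at most $32\varepsilon^2$. On $E$, each distance $R\pm z_i$ keeps at least $3/4$ of its value along the segment from $z$ to $z+\delta$. Hence $\Phi(z+\delta)\le2\Phi(z)$, which settles the case $\Phi(z)\le\varepsilon^2/2$.

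Now suppose $\Phi(z)>\varepsilon^2/2$, and let $w=\nabla\Phi(z)$. On $E$, Taylor's theorem gives
$$\Phi(z+\delta)\le\Phi(z)+\langle w,\delta\rangle+19\sum_iq_i^4\delta_i^2.\tag{4}$$

Let $H=\{i:|z_i|\ge R/2\}$. For $i\in H$ we have $|w_i|\ge2(1-3^{-3})q_i^3\ge q_i^3$. Also
$$\sum_{i\notin H}q_i^2\le 4d/R^2=\varepsilon^2/8<\sum_{i\in H}q_i^2 .$$
Every $q_i$ with $i\in H$ exceeds every $q_i$ with $i\notin H$, so the same comparison of sums holds for fourth powers. By Cauchy–Schwarz,
$$\sum_iq_i^4\le2\sum_{i\in H}q_i^4\le2\Big(\sum_{i\in H}q_i^2\Big)^{1/2}\Big(\sum_{i\in H}q_i^6\Big)^{1/2}\le2\varepsilon|w|.$$

The last term of (4) thus has mean at most $76\varepsilon|w|$. It exceeds $a|w|/2$ with probability at most $152\varepsilon/a$. By (3), $\langle w,\delta\rangle\le-a|w|/2$ with probability at least $a$. So $\Phi(z+\delta)\le\Phi(z)$ with probability at least $a-152\varepsilon/a-32\varepsilon^2\ge a/2$. ∎

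Let $\mathcal K\subset Q_R$ be the set of vectors with $\Phi\le\varepsilon^2$ on every block. It contains $0$, and membership can be tested in $O(M)$ operations. Call $u\in\mathbb R^M$ *admissible* if it has norm at most $a/2$ on every block.

**The walk.** The inputs are admissible vectors $u_1,\dots,u_T$ and candidates $v_1,\dots,v_N$. Start with $z=0$ and $t=1$, and scan the candidates in order. If $z+u_t+v_j\in\mathcal K$, accept $j$, move $z$ to that point, and increase $t$ by one. Otherwise discard $j$. The walk *completes*, and stops, once it has accepted $T$ candidates. At that time
$$z=\sum_{t\le T}u_t+\sum_{j\text{ accepted}}v_j\in Q_R.\tag{5}$$

**Lemma 7.** Let $N\ge n/5$ and $T\le8\sqrt{nM}/a$. Fix a family of at most $e^{ML}$ admissible sequences of length $T$. With probability at least $1-e^{-M}$, the walk completes for all of them.

*Proof.* Fix one sequence. By Lemma 6 and independence of the blocks, each candidate examined is accepted with conditional probability at least $(a/2)^\ell\ge e^{-L/4}$. Moreover
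$$T\le8ne^{-L/2}/a\le Ne^{-L/4}/2.$$
By comparison with a binomial variable and Chernoff's bound, the walk fails with probability at most $\exp(-Ne^{-L/4}/8)\le\exp(-Me^{3L/4}/40)$. Take a union bound. ∎

The sum to be cancelled depends on the candidates. We handle this by rounding it to the fixed grid
$$\mathcal N=\{x\in R\mathbb Z^M:|x|\le\sqrt{nM}\}.$$
Comparing volumes gives $|\mathcal N|\le(9\sqrt n/R)^M\le(9\sqrt L\,e^{L/2})^M\le e^{ML}$.

Let $y$ be the alternating sum of the first $n_0\in[n/2,n]$ columns. By the central limit theorem, $y_1^2/n_0$ converges in law to $\chi_1^2/8$. Its mean converges to $1/8$, so these variables are uniformly integrable. The weak law of large numbers over the rows gives $|y|^2/(n_0M)\to1/8$ in probability. Hence a nearest point $\hat y\in R\mathbb Z^M$ satisfies
$$\|y-\hat y\|_\infty\le R/2,\qquad\mathbb P(\hat y\in\mathcal N)=1-o(1).\tag{6}$$

**Proof of Theorem 1.** In the first pass, compute $y$ and $\hat y$ with $n_0=n$. In the second pass, run the walk with $T=\lceil2\sqrt{nM}/a\rceil$ and $u_t=\hat y/T$ for all $t$. Reverse the accepted pairs.

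Apply Lemma 7 to the constant sequences $x/T$ with $x\in\mathcal N$. Together with (6), it shows that the walk completes with probability $1-o(1)$. By (5), we then have $G\sigma=z+y-\hat y\in Q_{3R/2}$. ∎

**Proof of Theorem 2(b).** Since $\mu$ is sub-Gaussian, there is $\lambda>0$ such that every alternating sum $X$ of $2k$ independent entries satisfies $\mathbb Ee^{\lambda X^2/k}\le2$. Put $\beta=\lambda a^2/16$.

Let $k_0$ be the power of two in $[2\sqrt{nM}/a,\,4\sqrt{nM}/a)$, and let $k_t=2^{-t}k_0$. Let $J$ be the last index with $k_J\ge(4/\beta)\log M$. Set
$$T=\sum_{t=0}^Jk_t,\qquad n_0=n-2T,\qquad\rho_t^2=\frac{k_t}{\lambda}\max\Big\{0,\log\frac{4d}{\beta k_t}\Big\}.$$
Then $T\le8\sqrt{nM}/a$ and $n_0\ge n/2$. Since the $k_t$ decrease geometrically, $\sum_t\rho_t\le C\sqrt d$.

Every column receives its alternating sign on arrival. The first $n_0$ columns supply the candidates $v_j$ and the vector $\eta_0=\hat y$. The remaining arrivals form rounds $t=0,\dots,J$ of lengths $2k_t$.

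During round $t$, continue the walk for $k_t$ acceptances, each with $u=\eta_t/k_t$, and reverse the accepted pairs. This takes one revision per arrival. Let $V_t$ be the signed sum of the columns that arrive during the round, and set $\eta_{t+1}=V_t-\Pi_{\rho_t}V_t$. If the candidates run out, make no further revisions.

We check admissibility. For a coordinate $X$ of $V_t$, we have $(|X|-\rho_t)^2\le X^2-\rho_t^2$ whenever $|X|>\rho_t$. Therefore
$$\mathbb E\exp\big(\lambda(|X|-\rho_t)_+^2/k_t\big)\le1+2e^{-\lambda\rho_t^2/k_t}.$$
So on a given block, the norm of $\eta_{t+1}$ exceeds $ak_t/4=ak_{t+1}/2$ with probability at most
$$\exp\big(2de^{-\lambda\rho_t^2/k_t}-\beta k_t\big)\le e^{-\beta k_t/2}.$$
The sum over all blocks and rounds is $O(1/M)$. Also $\|V_J\|_\infty\le C\log M$ with probability $1-o(1)$, because $k_J\le C\log M$.

Condition on the last $2T$ columns, assuming these events. This fixes $\eta_1,\dots,\eta_J$ and leaves the law of the candidates unchanged. Each possible value of $\eta_0\in\mathcal N$ gives one admissible sequence. By Lemma 7 and (6), the walk completes with probability $1-o(1)$. In that case
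$$G\sigma=z+(y-\hat y)+\sum_{t<J}\Pi_{\rho_t}V_t+V_J .$$
Since $s\ge\log^2M$, the right side has sup norm at most $C\sqrt s$. ∎

## 4. A stable algorithm

We now prove Theorem 4. Here $\mu=N(0,1)$, with density $\varphi$. By assumption $L\le(\log M)^{O(1)}$, so $s=M^{1-o(1)}$.

### 4.1 The algorithm

The seed is one extra Gaussian row. Let $\hat g_i\in\mathbb R^{M+1}$ be the extended columns. The algorithm maintains $x\in[0,1]^n$, initially zero, and $y=G(\mathbf 1-2x)$.

Put $\tau=\sqrt L/2$, $k_0=4\sqrt{ns}$ and $R_0=0$, and define
$$(k_{t+1},R_{t+1})=\begin{cases}\big(50\sqrt{k_ts},\ R_t\big)&\text{if }k_t>10^4s,\\[2pt] \big(k_t/2,\ R_t+40(k_ts)^{1/4}\big)&\text{otherwise.}\end{cases}$$
Always $k_{t+1}\le k_t/2$, and summing a geometric series gives $R_t\le C\sqrt s$.

Let $J_0$ be the first $t$ with $k_t\le s/\log M$, and let $J$ be the first $t$ with $k_t\le M^{1/3}$. In the first case of the recursion, $k_t/(2500s)$ is replaced by its square root. Hence $J_0=O(\log\log M)$ and $J=O(\log M)$. Also $k_{J_0}>s/(2\log M)$.

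Let $\theta=s/(L\log^4M)$. For $t<J_0$, set
$$w_t=\frac{\theta}{\tau k_t}\le\frac1\tau,\qquad\psi_t(\zeta)=\min\{1,(\zeta-\tau)_+/w_t\}.$$
For $t\ge J_0$, set $w_t=0$ and $\psi_t(\zeta)=\mathbf 1\{\zeta>\tau\}$. For standard normal $Z$, integration by parts gives, in both cases,
$$\mathbb E[Z\psi_t(Z+h)]=\int_0^1\varphi(\tau+uw_t-h)\,du.\tag{7}$$
In particular, $m_t:=\mathbb E[Z\psi_t(Z)]\asymp\varphi(\tau)\asymp e^{-L/8}$.

Fix disjoint sets of columns $I_0,\dots,I_{J-1}$ with $|I_t|=\lceil\tau k_t/m_t\rceil$. Their total size is at most $J+Cne^{-3L/8}\le n/2$. Put $D_t=2m_t|I_t|$, so that $2\tau k_t\le D_t\le 2\tau k_t+1$.

**Round $t$, for $0\le t<J$.**

1. If $t=J_0$, reset all fractional entries of $x$ to zero and update $y$.
2. Let $\eta=y-\Pi_{R_t}y$. If $|\eta|>\tau k_t$, give up and output $\mathbf 1$.
3. Form the unit vector $\nu=\big(\eta/D_t,\sqrt{1-|\eta|^2/D_t^2}\big)\in\mathbb R^{M+1}$.
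4. For $i\in I_t$, set $\zeta_i=\langle\hat g_i,\nu\rangle$ and $x_i=\psi_t(\zeta_i)$. Update $y$.

After the last round, output $\mathbf 1-2x$. The algorithm uses $O(Mn)$ operations.

### 4.2 Success

**Lemma 8.** Fix $t<J$. Outside an event of probability $O(M^{-1/4})$, if step 4 of round $t$ is executed, then afterwards
$$\sum_{i\in I_t}x_i\le2k_t,\qquad\operatorname{dist}(y,Q_{R_{t+1}})\le\tau k_{t+1}/2 .$$

*Proof.* Drop the index $t$, write $k'=k_{t+1}$, and let $x$ denote $(x_i)_{i\in I}$.

*Decoupling.* Let $U$ be the set of columns outside $I_0,\dots,I_{t-1}$, so $|U|\ge n/2$. Let $\bar g$ be the mean of $(\hat g_i)_{i\in U}$. Let $\mathcal F$ be generated by $\bar g$ and the extended columns outside $U$. The run before step 4, including $\nu$, is $\mathcal F$-measurable.

Take an independent Gaussian vector $\gamma\in\mathbb R^{M+1}$ with i.i.d. $N(0,1/|U|)$ entries. Put $\omega=\bar g-\gamma$ and $\tilde g_i=\hat g_i-\omega$. A covariance computation shows that $(\tilde g_i)_{i\in U}$ are i.i.d. standard Gaussian vectors, independent of $\mathcal F$. With $Z_i=\langle\tilde g_i,\nu\rangle$,
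$$\zeta_i=Z_i+h,\qquad h=\langle\omega,\nu\rangle=\langle\bar g,\nu\rangle-\frac1{|U|}\sum_{j\in U}Z_j .$$
Thus, given $\mathcal F$, the vector $x$ is independent of the components of the $\tilde g_i$ orthogonal to $\nu$. We may therefore write
$$\sum_{i\in I}x_i\hat g_i=\Sigma\,\nu+\|x\|_1\,\omega+|x|\big(W-\langle W,\nu\rangle\nu\big),\qquad\Sigma=\sum_{i\in I}x_iZ_i,\tag{8}$$
where $W$ is a standard Gaussian vector independent of $\nu$.

Put $h_0=3e^{-L/2}$. With probability $1-O(M^{-1/4})$,
$$|\omega|\le h_0,\qquad|\langle W,\nu\rangle|\le M^{1/8},\qquad\sum_{j\le M}W_j^6\le16M.\tag{9}$$

*The component along $\nu$.* When $|h|\le h_0$, the sum $\Sigma$ lies between the two sums $\sum_{i\in I}Z_i\psi(Z_i\pm h_0)$. Indeed, $\psi$ is nondecreasing, and only terms with $Z_i\ge\tau-h_0>0$ contribute.

By (7), both sums have mean $(D/2)(1+O(\tau h_0))$. Their variances are at most
$$|I|\,\mathbb E[Z^2;Z\ge\tau-h_0]\le C|I|\tau\varphi(\tau)\le C\tau^2k.$$
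By Chebyshev's inequality, with probability $1-O(M^{-1/4})$,
$$|2\Sigma-D|\le C\tau\big(\tau h_0k+M^{1/8}\sqrt k\big).\tag{10}$$
The recursion for $k_t$ and the bound $k>M^{1/3}$ give $k/k'\le2L^{1/4}e^{L/4}$ and $\sqrt k/k'\le2M^{-1/6}$. Therefore
$$\big(\tau h_0k+M^{1/8}\sqrt k\big)/k'\le3L^{3/4}e^{-L/4}+2M^{-1/24}.\tag{11}$$
The right side is as small as we wish when $C_0$ and $M$ are large. In particular, $\|x\|_1\le\Sigma/(\tau-h_0)\le2k$, which is the first claim. It follows that $2|x|\le\sqrt{8k}$.

*The new excess.* The first $M$ coordinates of $D\nu$ form $\eta$. Let $\bar W$ be the first $M$ coordinates of $W$. By (8)–(11),
$$y_{\rm new}=\Pi_{R_t}y-2|x|\bar W+\mathrm{err},\qquad|\mathrm{err}|\le\tau k'/4.$$
It remains to show that $2|x|\bar W$ is within distance $\tau k'/4$ of $Q_{R_{t+1}-R_t}$.

If $k>10^4s$, then (9) gives $|\bar W|\le2\sqrt M$, and
$$2|x||\bar W|\le2\sqrt{8kM}\le\tfrac{50}{8}\sqrt{kM}=\tau k'/4.$$
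Otherwise let $\rho=40(ks)^{1/4}$ and use $(|u|-\rho)_+^2\le u^6/\rho^4$. This gives
$$\operatorname{dist}(2|x|\bar W,Q_\rho)^2\le\frac{(8k)^3\cdot16M}{40^4ks}\le\frac{k^2L}{256}=(\tau k'/4)^2.\qquad∎$$

We need two more events, each of probability $1-o(1)$. The first is:
$$\text{every matrix of at most }s\text{ columns }\hat g_i\text{ has operator norm at most }5\sqrt M.\tag{12}$$
A standard Gaussian $m_1\times m_2$ matrix has norm above $\sqrt{m_1}+\sqrt{m_2}+u$ with probability at most $e^{-u^2/2}$. So (12) follows by taking $u=2.5\sqrt M$ and using (1).

For $t<J_0$, let $F_t=\{i\in I_t:|\zeta_i-\tau|\le2w_t\}$, taken to be empty if step 4 is not reached. Given $\mathcal F$, each $\zeta_i$ is normal with mean $\langle\bar g,\nu\rangle$ and variance $1-1/|U|$. With probability $1-e^{-cM}$ we have $|\bar g|\le h_0$. The density of $\zeta_i$ on $[\tau-2w_t,\tau+2w_t]$ is then at most $C\varphi(\tau)$, so
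$$\mathbb E\big[\,|F_t|\,\big|\,\mathcal F\big]\le Cw_t\tau k_t=C\theta.$$
Since $J_0=o(\log M)$, Markov's inequality gives the second event:
$$\sum_{t<J_0}|F_t|\le\theta\log M.\tag{13}$$

Initially $|y|\le2\sqrt{nM}=\tau k_0$ with probability $1-o(1)$. Assume this, (12), (13), and the conclusion of Lemma 8 for all $t<J$. Together these hold with probability $1-o(1)$.

All fractional entries of $x$ lie in $\bigcup_tF_t$. So step 1 moves $y$ by at most
$$10\sqrt{M\theta\log M}=10s/\log^{3/2}M\le\tau k_{J_0}/2.$$
By induction the algorithm never gives up. Its output is a signing with
$$\|y\|_\infty\le R_J+\tau M^{1/3}\le C\sqrt s.$$

### 4.3 Stability

Resample any fixed column $j$, keeping the seed, and use primes for the second run. With probability $1-o(1)$, all the events above hold for both runs. The rest of the argument is deterministic.

For $t<J_0$, let $\Delta_t=|y-y'|$ at the start of round $t$. By (12), $\Delta_0\le10\sqrt M$. We show by induction that $\Delta_t\le M^{0.6}$.

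The map $y\mapsto y-\Pi_{R_t}y$ is $1$-Lipschitz, and $u\mapsto(u,\sqrt{1-|u|^2})$ is $2$-Lipschitz on $\{|u|\le1/2\}$. Hence $|\nu-\nu'|\le\Delta_t/(\tau k_t)$.

Put $\delta_i=\langle\hat g_i,\nu'-\nu\rangle/w_t$, so that $\zeta_i'-\zeta_i=w_t\delta_i$ for $i\in I_t\setminus\{j\}$. By (12), every set $S$ of at most $s$ columns satisfies
$$\Big(\sum_{i\in S}\delta_i^2\Big)^{1/2}\le\Lambda:=5\sqrt M\,\Delta_t/\theta\le M^{0.1+o(1)}.\tag{14}$$
Therefore $H_t=\{i\in I_t:|\delta_i|\ge1\}$ has at most $\Lambda^2$ elements. Otherwise a subset of size $\lfloor\Lambda^2\rfloor+1\le s$ would violate (14).

If $i\in I_t$ lies outside $F_t\cup H_t\cup\{j\}$, then $\zeta_i$ and $\zeta_i'$ are both below $\tau$ or both above $\tau+w_t$. So $x_i=x_i'$. The set $(F_t\cup H_t)\setminus\{j\}$ has at most $s$ elements, and on it $|x_i-x_i'|\le|\delta_i|$. Using (12) and (14), and treating column $j$ separately,
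$$\Delta_{t+1}\le\Delta_t+10\sqrt M\,\Lambda+20\sqrt M=(1+50L^2\log^4M)\,\Delta_t+20\sqrt M .$$
Since $J_0=O(\log\log M)$, iterating gives $\Delta_t\le\sqrt M\exp(O((\log\log M)^2))\le M^{0.6}$. This closes the induction.

The two outputs can differ only at $j$, on the sets $F_t\cup H_t$ with $t<J_0$, and at signs reversed by either run in rounds $t\ge J_0$. Their distance is therefore at most
$$1+\theta\log M+J_0M^{0.2+o(1)}+4\sum_{t\ge J_0}k_t=O(s/\log M).$$
So the algorithm is stable, and Theorem 4 is proved. ∎
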